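\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\parskip=\medskipamount

\newcommand{\A}{{\mathfrak A}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\p}{{\mathfrak p}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Selectivity for Quaternion Orders over Dedekind Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the selectivity theorem for quaternion orders from rings of algebraic integers to all Dedekind domains, with no restriction on the characteristic, the residue fields or the orders. Let $\Rc$ be an order in a quaternion algebra with strong approximation, and let $\Omega$ be a suborder of any rank. We prove that the isomorphism classes in the genus of $\Rc$ which admit an embedding of $\Omega$ form a subgroup of the group of all classes, and we determine this subgroup when $\Omega$ is quadratic. If the type number is finite, their proportion is therefore $2^{-r}$. Every $r\ge 0$ occurs, already for one quadratic order over $\mathbb Q_5[t]$. For optimal embeddings the subgroup property holds if the type number is finite or if the residue fields of characteristic $2$ are perfect, and it fails over $\mathbb F_2(u)[t]$. Without strong approximation the same results hold for spinor genera.
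\end{abstract}

\maketitle

\section{Introduction}

Deciding which fields lie inside a central simple algebra is one of the oldest problems in the subject. For a quaternion algebra over a number field, the Albert-Brauer-Hasse-Noether theorem gives a purely local answer. The corresponding question for orders, which goes back to Chevalley \cite{chevalley}, has a global obstruction. Chinburg and Friedman \cite{cf} showed that a quadratic order may embed into exactly half of the isomorphism classes of maximal orders, and called such an order \textit{selective}. Their work was extended to Eichler orders in \cite{chan-xu,guo-qin}. Our starting point is the following theorem of Linowitz \cite{linowitz}, which refers to the class field $K(\Rc)$ of the genus of $\Rc$ and to the distance $\rho(\Rc,\E)\in\mathrm{Gal}(K(\Rc)/K)$.

\begin{theorem}[Linowitz]\label{theorem:linowitz}
Let $\A$ be a quaternion algebra over a number field $K$, split at some archimedean prime. Let $\Rc\subset\A$ be an order of full rank and $\Omega\subset\Rc$ a quadratic order. Suppose that the level of $\Rc$ is coprime to the discriminants of both $\Omega$ and $\A$. Then $\Omega$ embeds into all or half of the isomorphism classes in the genus of $\Rc$. The second case occurs precisely when $L=K\Omega$ is a subfield of $K(\Rc)$ in which every prime dividing the discriminant of $\Omega$ splits. In that case $\Omega$ embeds into $\E$ if and only if $\rho(\Rc,\E)$ is trivial on $L$.
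\end{theorem}

Linowitz also proved a version for optimal embeddings, following Maclachlan \cite{mac}. Over number fields the restrictions on the orders have since been relaxed considerably. Arenas-Carmona \cite{ac-trees} treated arbitrary suborders of Eichler orders. Optimal embeddings were studied for Eichler orders in \cite{aac} and \cite[Chapter 31]{voight}, and for more general orders by Peng and Xue \cite{peng-xue} and by Xue and Yu \cite{xue-yu}. In the parallel theory of quadratic forms, the relevant local invariants were computed by Schulze-Pillot \cite{sp}, by Earnest, Hsia and Hung \cite{ehh}, by Xu \cite{xu} and by Beli \cite{beli}. Hsia, Shao and Xu \cite{hsx} proved that relative spinor norms over $p$-adic fields form a group.

In this paper we remove the arithmetic hypothesis on the base ring, together with all restrictions on the orders. Over a global field, the proportions $1$ and $1/2$ come from class field theory: the set of classes admitting an embedding of $\Omega$ is stable under the idele norms from $L$, and these have index $2$ in the idele class group. Over other fields the norms can have infinite index, both locally and globally. This argument then says almost nothing about the shape of the set. We are not aware of an earlier selectivity theorem for arbitrary orders in that setting.

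Let $\Oc$ be any Dedekind domain with quotient field $K$, and let $\A$ be a quaternion algebra over $K$. We say that $\A$ satisfies the \textit{Eichler condition} if its norm one group has strong approximation with respect to $\Oc$. For rings of algebraic integers this is the usual condition, and for $\A=M_2(K)$ it holds for every $\Oc$. Under this condition, a distance map $\E\mapsto\rho(\Rc,\E)$ identifies the isomorphism classes in the genus of an order $\Rc$ with an elementary abelian $2$-group $G_\Rc$, which may be infinite (Section \ref{section:classgroup}). We assume the Eichler condition in the next three statements. Our main result, proven in Sections \ref{section:local} and \ref{section:selectivity}, is:

\begin{theorem}\label{theorem:intromain}
Let $\Rc\subset\A$ be any $\Oc$-order of full rank and $\Omega\subset\Rc$ any suborder. There is a subgroup $\Sigma$ of $G_\Rc$ such that an order $\E$ in the genus of $\Rc$ admits an embedding of $\Omega$ if and only if $\rho(\Rc,\E)\in\Sigma$.

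In particular, if $G_\Rc$ is finite then the proportion of classes admitting an embedding is $2^{-r}$ for some $r\geq0$. Every $r$ occurs with $\Oc=\mathbb Q_5[t]$, $\A=M_2(K)$ and $\Omega=\Oc[\sqrt2]$.
\end{theorem}

The hypothesis that $\Oc$ is integrally closed cannot be dropped: over a singular curve the proportion can be $3/8$ (Example \ref{example:singular}). Nor does the subgroup property extend to all central simple algebras, by an example of Arenas-Carmona \cite{ac-counter}.

In Section \ref{subsection:quadratic} we determine $\Sigma$ for quadratic orders, by one formula which is valid at all primes. Write $n$ and $\tr$ for the reduced norm and trace.

\begin{theorem}\label{theorem:introformula}
Suppose that $\Omega\subset\Rc$ is quadratic and put $L=K\Omega$. Then $\Sigma$ is generated by the images of the following groups $S_\nu\subset K_\nu^\times$, where $\nu$ runs over the primes of $\Oc$. If $L_\nu$ is not a field then $S_\nu=K_\nu^\times$. Otherwise
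\[
S_\nu=n(L_\nu^\times)\cdot\{\,n(w): w\in\Rc_\nu,\ \tr(w)=0,\ n(w)\neq0,\ \tr(\Omega_\nu w)\subset n(w)\Oc_\nu\,\}.
\]
If the discriminant of $\Omega$ is coprime to the level of $\Rc$, then $\Sigma$ is generated by the images of the groups $n(L_\nu^\times)$ and of uniformizers at those primes where $\A_\nu$ is split and $\Omega_\nu$ is not integrally closed.
\end{theorem}

The last assertion specializes to Theorem \ref{theorem:linowitz}. At primes not dividing $2$ we simplify the formula further, for arbitrary $\Rc$ and $\Omega$ (Proposition \ref{proposition:closedforms}).

Section \ref{section:optimal} treats optimal embeddings. Here a phenomenon appears which has no counterpart over global fields.

\begin{theorem}\label{theorem:introoptimal}
Suppose that $\Omega$ is optimally embedded in $\Rc$. If $G_\Rc$ is finite, or if every residue field of $\Oc$ of characteristic $2$ is perfect, then the classes admitting an optimal embedding of $\Omega$ form a subgroup of $G_\Rc$. For $\Oc=\mathbb F_2(u)[t]$ and $\A=M_2(K)$ there is an example, with $\Omega$ quadratic, in which they do not.
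\end{theorem}

If the Eichler condition is not assumed, all three theorems hold with spinor genera in place of isomorphism classes, and we prove them in that form. We do not address which division algebras over non-global fields have strong approximation.

The idelic reduction to local questions is the standard one of \cite{brz,cf,linowitz}. The new work is local. Given three embeddings, we construct a fourth whose invariant is the product of the three given invariants. The construction uses the bilinear forms which Wall \cite{wall} attached to isometries, and needs no classification of orders or lattices.

\section{Notation}\label{section:notation}

Throughout, $\Oc$ is a Dedekind domain which is not a field, and $K$ is its quotient field. A \textit{prime} $\nu$ is a nonzero prime ideal of $\Oc$, and a subscript $\nu$ denotes completion. The quaternion algebra $\A$ has standard involution $x\mapsto\bar x$. The bilinear form
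\[
B(x,y)=n(x+y)-n(x)-n(y)=\tr(x\bar y)
\]
is nondegenerate in every characteristic. For $M\subset\A$ we write $M^0$ for the set of elements of $M$ of trace zero.

We fix an order $\Rc\subset\A$ of full rank. Its \textit{level} is divisible by exactly those primes at which $\Rc_\nu$ is not maximal. The normalizer of $\Rc_\nu$ in $\A_\nu^\times$ is $N(\Rc_\nu)$. A \textit{suborder} is an $\Oc$-subalgebra $\Omega\subset\Rc$ of rank at least $2$. It is stable under the involution, since its traces lie in $\Oc$. It is \textit{quadratic} if it has rank $2$. In that case $\Omega_\nu=\Oc_\nu[x]$ for some $x$, and the discriminant of $\Omega$ is generated at $\nu$ by $\tr(x)^2-4n(x)$. An embedding $\varphi$ of $\Omega$ into an order $\E$ is \textit{optimal} if $K\varphi(\Omega)\cap\E=\varphi(\Omega)$. Optimality can be checked at the completions.

Every embedding of $\Omega$ into $\A$ is conjugation by an element of $\A^\times$. If $K\Omega$ is simple this is the Skolem-Noether theorem. Otherwise $\A\cong M_2(K)$, and either $K\Omega$ is generated by one nonscalar matrix, or it is conjugate to the upper triangular algebra. In the first case the claim follows from the rational canonical form. In the second it holds because all three-dimensional subalgebras are conjugate and their automorphisms are inner.

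By \textit{the local setting} we mean that $\Oc$ is a complete discrete valuation ring. We then omit the subscript $\nu$, and write $\p=\pi\Oc$ for the maximal ideal, $k$ for the residue field and $|\cdot|$ for an absolute value.

\section{The class group associated to an order}\label{section:classgroup}

Let $J_\A$ be the restricted product of the groups $\A_\nu^\times$ with respect to the $\Rc_\nu^\times$, and define $J_K$ similarly. Let $\A^1$ and $J_\A^1$ be the kernels of $n$, and put $\mathfrak N(\Rc)=J_\A\cap\prod_\nu N(\Rc_\nu)$. By the local-global correspondence for lattices \cite[Sections 4 and 5]{reiner}, the genus of $\Rc$ consists of the orders $g\Rc g^{-1}$ with $g\in J_\A$. Two of these lie in the same \textit{spinor genus} if they are conjugate under $\A^\times J_\A^1$. Define
\[
G_\Rc=n(J_\A)/n(\A^\times)\,n(\mathfrak N(\Rc)),\qquad \rho(\Rc,g\Rc g^{-1})=\text{the class of }n(g).
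\]
The group $G_\Rc$ is killed by $2$, because $J_K\subset\mathfrak N(\Rc)$. Each $n(\A_\nu^\times)$ maps to $G_\Rc$ by way of the ideles supported at $\nu$.

The Eichler condition means that $\A^1$ is dense in $J_\A^1$. It holds if $K$ is a global field and $\A$ splits at some place which does not come from $\Oc$ \cite[Chapter 28]{voight}. It also holds if $\A=M_2(K)$: the field $K$ is dense in the restricted product of the $K_\nu$, and each $SL_2(K_\nu)$ is generated by elementary matrices.

\begin{proposition}\label{proposition:bijection}
The map $\E\mapsto\rho(\Rc,\E)$ induces a bijection from the spinor genera in the genus of $\Rc$ onto $G_\Rc$. Under the Eichler condition each spinor genus is a single isomorphism class.
\end{proposition}

\begin{proof}
The map is well defined and surjective. Suppose that $n(g')=n(agr)$ with $a\in\A^\times$ and $r\in\mathfrak N(\Rc)$. Then $g'=hgr$ with $h\in aJ_\A^1$, which proves injectivity. Under the Eichler condition we have $J_\A^1\subset\A^1\,\mathfrak N(\E)$ for every $\E$, since $\mathfrak N(\E)$ is open. This gives the second assertion.
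\end{proof}

For a suborder $\Omega\subset\Rc$, let $\Sigma\subset G_\Rc$ be the set of all $\rho(\Rc,\E)$ such that $\E$ admits an embedding of $\Omega$, and put
\[
S_\nu=\{\,n(g): g\in\A_\nu^\times,\ g\Omega_\nu g^{-1}\subset\Rc_\nu\,\}.
\]
If $\Omega$ is optimally embedded in $\Rc$, define $\Sigma^*$ and $S_\nu^*$ in the same way using optimal embeddings. The sets $S_\nu$ and $S^*_\nu$ contain $1$. They are stable under multiplication by the norm of any element which normalizes $\Rc_\nu$ or $\Omega_\nu$, and in particular by squares.

\begin{proposition}\label{proposition:localglobal}
The set $\Sigma$ consists of the images in $G_\Rc$ of the ideles $(s_\nu)$ with $s_\nu\in S_\nu$ for all $\nu$ and $s_\nu=1$ for almost all $\nu$. The same holds for $\Sigma^*$ and $S_\nu^*$.
\end{proposition}

\begin{proof}
An order admits an embedding of $\Omega$ if and only if one of its $\A^\times$-conjugates contains $\Omega$, and such a conjugation does not change $\rho$. The order $g^{-1}\Rc g$ contains $\Omega$ if and only if $g_\nu\Omega_\nu g_\nu^{-1}\subset\Rc_\nu$ for all $\nu$. Almost all $g_\nu$ lie in $\Rc_\nu^\times$, and these may be replaced by $1$. The argument for optimal embeddings is identical.
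\end{proof}

\section{The local embedding groups}\label{section:local}

In this section we work in the local setting and prove the following theorem. Over $p$-adic fields it corresponds to the result of \cite{hsx} mentioned in the introduction.

\begin{theorem}\label{theorem:localgroup}
For every suborder $\Omega\subset\Rc$, the set $S=\{n(g):g\Omega g^{-1}\subset\Rc\}$ is a subgroup of $K^\times$.
\end{theorem}

Let $\Gamma$ be the group of isometries of $(\A,n)$ which fix $1$. Since $K$ is infinite, the Cartan-Dieudonn\'e theorem shows in every characteristic that the isometries of $(\A,n)$ are products of reflections $y\mapsto-w\bar y\bar w^{-1}$. Hence every $\sigma\in\Gamma$ has one of the forms $y\mapsto gyg^{-1}$ and $y\mapsto g\bar yg^{-1}$. Setting $\theta(\sigma)=n(g)$ defines a homomorphism $\theta:\Gamma\to K^\times/K^{\times2}$. For an invertible $w\in\A^0$, the reflection
\begin{equation}\label{eq:reflection}
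\tau_w(y)=y-\frac{B(y,w)}{n(w)}\,w=y+\frac{\tr(yw)}{n(w)}\,w=w\bar yw^{-1}
\end{equation}
lies in $\Gamma$, and $\theta(\tau_w)=n(w)$.

Any two elements which conjugate $\Omega$ into $\Rc$ also conjugate $\Omega+\p^i\Rc$ into $\Rc$ for large $i$. We may therefore assume that $\Omega$ has full rank. Put $X=\{\sigma\in\Gamma:\sigma\Omega\subset\Rc\}$. As $\Omega$ is stable under the involution, $\theta(X)=S/K^{\times2}$.

Given $\sigma_1,\sigma_2,\sigma_3\in X$, define bilinear forms on $\A$ by
\[
f_{ij}(a,b)=B(\sigma_ia,\ \sigma_ib-\sigma_jb)=B(a,b)-B(\sigma_ia,\sigma_jb).
\]
They satisfy $f_{ji}(a,b)=f_{ij}(b,a)$ and
\begin{align}
n(\sigma_ia-\sigma_ja)&=f_{ij}(a,a),\label{eq:diag}\\
B(\sigma_la,\ \sigma_ib-\sigma_jb)&=f_{lj}(a,b)-f_{li}(a,b).\label{eq:third}
\end{align}
Let $\|f_{ij}\|$ be the maximum of $|f_{ij}|$ on $\Omega\times\Omega$. It vanishes only when $\sigma_i=\sigma_j$. Note that $\sigma_ia-\sigma_ja\in\Rc^0$ for $a\in\Omega$.

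\begin{lemma}\label{lemma:everything}
If $\|f_{23}\|>\max(\|f_{12}\|,\|f_{13}\|)$, then $S=K^\times$.
\end{lemma}

\begin{proof}
Choose $a,b\in\Omega$ with $|f_{23}(a,b)|=\|f_{23}\|$, and put $u=\sigma_2a-\sigma_1a$ and $u'=\sigma_3b-\sigma_1b$. Then
\[
m:=B(u,u')=f_{21}(a,b)+f_{13}(a,b)-f_{23}(a,b)
\]
has absolute value $\|f_{23}\|$. So $n(u)$, $n(u')$, $B(\sigma_1\Omega,u)$ and $B(\sigma_1\Omega,u')$ all lie in $m\p$. By Hensel's lemma, $n(u+tu')=n(u)+tm+t^2n(u')$ takes every value in $m\Oc$ as $t$ runs over $\Oc$. If $w=u+tu'$ has norm in $m\Oc^\times\cup m\pi\Oc^\times$, then $B(\sigma_1\Omega,w)\subset n(w)\Oc$, so $\tau_w\sigma_1\in X$ by \eqref{eq:reflection}. These norms represent all square classes.
\end{proof}

\begin{lemma}\label{lemma:pivot}
Let $j\in\{2,3\}$. Suppose that $\sigma_1\ne\sigma_j$ and that $\|f_{1j}\|$ is maximal among $\|f_{12}\|,\|f_{13}\|,\|f_{23}\|$. Then there is a $\tau\in\Gamma$ such that $\tau\sigma_1,\tau\sigma_2,\tau\sigma_3\in X$ and
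\[
\operatorname{rank}(\tau\sigma_1-\sigma_j)<\operatorname{rank}(\sigma_1-\sigma_j).
\]
\end{lemma}

\begin{proof}
Write $f=f_{1j}$ and choose $m\in K$ with $|m|=\|f\|$. The form $f/m$ is nonzero on $\Omega/\p\Omega$. Hence there are $a_1,\dots,a_h\in\Omega$ for which the matrix $(f(a_p,a_q)/m)$ lies in $GL_h(\Oc)$: we can take $h=2$ if the reduced form is alternating, and $h=1$ otherwise. Put $w_p=\sigma_1a_p-\sigma_ja_p\in\Rc^0$. For $y\in\A$ define $c_1,\dots,c_h\in K$ and $\tau(y)$ by
\[
\sum_pc_pf(a_p,a_q)=B(y,w_q)\quad(1\le q\le h),\qquad \tau(y)=y-\sum_pc_pw_p.
\]
By \eqref{eq:diag},
\[
n\Big(\sum_p c_pw_p\Big)=\sum_{p,q}c_pc_qf(a_p,a_q)=B\Big(y,\sum_q c_qw_q\Big).
\]
Thus $\tau$ is an isometry. It fixes $1$ because the $w_q$ have trace zero, so $\tau\in\Gamma$.

If $y\in\sigma_l\Omega$ for some $l$, then $B(y,w_q)\in m\Oc$ by \eqref{eq:third} and the maximality of $\|f\|$. So the $c_p$ lie in $\Oc$ and $\tau(y)\in\Rc$. This shows that $\tau\sigma_l\in X$.

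If $\sigma_1a=\sigma_ja$, then $B(\sigma_1a,w_q)=0$ for all $q$, and so $\tau\sigma_1a=\sigma_ja$. Moreover $\tau\sigma_1a_1=\sigma_1a_1-w_1=\sigma_ja_1$, while $w_1\neq0$. Hence the kernel of $\tau\sigma_1-\sigma_j$ strictly contains that of $\sigma_1-\sigma_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:localgroup}]
We may assume that $S\ne K^\times$. We show that $\theta(\sigma_1\sigma_2\sigma_3)\in\theta(X)$ for all $\sigma_1,\sigma_2,\sigma_3\in X$, by induction on
\[
\operatorname{rank}(\sigma_1-\sigma_2)+\operatorname{rank}(\sigma_1-\sigma_3).
\]
If either rank is zero there is nothing to prove. Otherwise Lemma \ref{lemma:everything} shows that Lemma \ref{lemma:pivot} applies for some $j$, and by symmetry we may take $j=2$. Replace the triple by $(\tau\sigma_1,\sigma_2,\tau\sigma_3)$. The value of $\theta$ on the product is unchanged, since $\theta(\tau)^2=1$. The first rank decreases and the second is unchanged, which completes the induction. Taking $\sigma_3=1$ shows that $\theta(X)$ is a group.
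\end{proof}

\section{Selectivity}\label{section:selectivity}

We return to an arbitrary Dedekind domain. Proposition \ref{proposition:localglobal} and Theorem \ref{theorem:localgroup} give the following.

\begin{theorem}\label{theorem:subgroup}
For every suborder $\Omega\subset\Rc$, the set $\Sigma$ is the subgroup of $G_\Rc$ generated by the images of the groups $S_\nu$.
\end{theorem}

By Proposition \ref{proposition:bijection} this proves Theorem \ref{theorem:intromain}, apart from its last sentence, which is Example \ref{example:allr}.

\subsection{Suborders which are never selective}

\begin{proposition}\label{proposition:degenerate}
Suppose that $K_\nu\Omega$ is neither a field nor all of $\A_\nu$. Then $S_\nu=K_\nu^\times$. If $\Omega$ is optimally embedded, then $S_\nu^*$ is $K_\nu^\times$ or $\Oc_\nu^\times K_\nu^{\times2}$.
\end{proposition}

\begin{proof}
We can identify $\A_\nu$ with $M_2(K_\nu)$ so that $\Omega_\nu=D\oplus\mathfrak ae_{12}$, where $D$ consists of diagonal matrices and $\mathfrak a$ is zero or a fractional ideal. This is clear in rank $2$. In rank $3$, one diagonalizes an element which generates $\Omega_\nu$ modulo its nilpotent radical. For $0\ne a\in\Oc_\nu$, conjugation by $\diag(a,1)$ maps $\Omega_\nu$ into itself, and onto itself if $a$ is a unit. So $S_\nu$ contains every such $a$, and $S_\nu^*$ is stable under $\Oc_\nu^\times K_\nu^{\times 2}$, which has index $2$ in $K_\nu^\times$.
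\end{proof}

In particular $\Sigma=G_\Rc$ unless $K\Omega$ is a quadratic field or all of $\A$.

\subsection{A selectivity theorem for quadratic orders}\label{subsection:quadratic}

We begin in the local setting. Let $\Omega=\Oc[x]\subset\Rc$, and suppose that $L=K[x]$ is a field, possibly inseparable over $K$. Put
\[
\Nc=n(L^\times),\qquad T=K^\times/\Nc,\qquad \delta=\tr(x)^2-4n(x).
\]
The group $T$ is killed by $2$. The centralizer of $x$ is $L$, so a conjugate $y=gxg^{-1}$ has a well-defined invariant $\iota(y)=n(g)\in T$. If $E$ denotes the set of conjugates of $x$ in $\Rc$, then $S/\Nc=\iota(E)$.

Suppose that $yz=zy'$, where $z\neq0$ and $y,y'$ are conjugates of $x$. Then $z$ is invertible. Otherwise $\A=M_2(K)$ and the image of $z$ is a line stable under $y$, which is impossible since $L$ is a field. In particular, a nonzero $j$ in the orthogonal complement $L^\perp$ satisfies $xj=j\bar x$ and is invertible. We have $L^\perp=Lj$, so the class in $T$ of $c=n(j)$ does not depend on $j$. For every conjugate $y$ of $x$ we have $\iota(\bar y)=c\,\iota(y)$.

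\begin{lemma}\label{lemma:distance}
Let $y\ne y'$ be conjugates of $x$, and let $w\in\A^0$ be invertible. Then
\begin{enumerate}
\item $n(y'-y)=\tr(y(y'-y))\ne0$, and $\tau_{y'-y}$ interchanges $y$ and $y'$;
\item $\iota(\tau_wy)=c\,n(w)\,\iota(y)$;
\item $\iota(y)\iota(y')=c\,n(y'-y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $z=y'-y$ has trace zero and satisfies $y'z=z\bar y$, so it is invertible. Expanding $n(y+z)=n(y)$ gives $n(z)=\tr(yz)$. Now (1) and (2) follow from \eqref{eq:reflection}, and together they give (3).
\end{proof}

Call $w\in\Rc^0$ \textit{admissible} if $n(w)\neq0$ and $\tr(xw)\in n(w)\Oc$.

\begin{proposition}\label{proposition:formula}
We have $S=\Nc\cdot\{n(w):w\text{ admissible}\}$.
\end{proposition}

\begin{proof}
If $w$ is admissible then $w\bar xw^{-1}=\tau_wx\in\Rc$, so $n(w)\in S$. Conversely, let $y\in E$. If $\bar y\ne x$, then $w=\bar y-x$ is admissible and $\iota(y)=c\,\iota(\bar y)=n(w)$, by Lemma \ref{lemma:distance}. If $\bar y=x$, then $\iota(y)=n(j)$ for any nonzero $j\in L^\perp\cap\Rc$, and such a $j$ is admissible.
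\end{proof}

In three cases the group has a simpler description.

\begin{proposition}\label{proposition:closedforms}
Keep the notation above.
\begin{enumerate}
\item Suppose that $\Rc$ is maximal. If $\A$ is split and $\Omega$ is not integrally closed, then $S=K^\times$. Otherwise $S=\Nc\, n(N(\Rc))$.
\item If $\delta\in\Oc^\times$, then $S=\Nc\,n(N(\Rc))=\Nc\,\{1,c\}\,n(\Rc^\times)$.
\item Suppose that $2\in\Oc^\times$. If $\Rc$ contains a nilpotent element $\varepsilon$ with $\tr(x\varepsilon)\notin\delta\Oc$, then $S=K^\times$. Otherwise
\[
S=\Nc\,\{1,c\}\,\{n(w):w\in\Rc^0,\ n(w)\Oc=\delta\Oc\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $\A$ is a division algebra, then $N(\Rc)=\A^\times$. Let $\Rc=M_2(\Oc)$, so that $n(N(\Rc))=\Oc^\times K^{\times2}$. If $\Omega$ is integrally closed, then $L^\times$ acts transitively on the $\Omega$-stable lattices in $K^2$, and hence $S=\Nc\Oc^\times$. If not, then $\Omega=\Oc+\p\Omega'$ for an order $\Omega'$ of $L$. So $\Omega$ lies both in a maximal order containing $\Omega'$ and in its neighbours in the tree of maximal orders. Thus $S$ contains an element of odd valuation, and $S=K^\times$.

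For the other two parts we use the identity
\begin{equation}\label{eq:sum}
n(y-x)+n(y-\bar x)=-\delta\qquad(y\in E).
\end{equation}
By Lemma \ref{lemma:distance}, $\iota(y)=c\,n(y-x)$ if $y\neq x$, and $\iota(y)=n(y-\bar x)$ if $y\ne\bar x$.

(2) By \eqref{eq:sum}, one of $y-x$ and $y-\bar x$ lies in $\Rc^\times$. Hence $S\subset\Nc\{1,c\}n(\Rc^\times)$. The form $B$ is unimodular on $\Omega$, and $\Omega$ is a discrete valuation ring. So $\Rc=\Omega\oplus\Omega j$ for a suitable $j\in L^\perp$. This $j$ normalizes $\Rc$, and therefore $\Nc\{1,c\}n(\Rc^\times)\subset\Nc\,n(N(\Rc))\subset S$.

(3) Put $e=\bar x-x$. Then $n(e)=\tr(xe)=-\delta$, and $B(e,w)=2\tr(xw)$ for $w\in\A^0$. Suppose that $\varepsilon$ exists. For $w=e+t\varepsilon$ with $t\in\Oc$, we have
\[
n(w)=2t\tr(x\varepsilon)-\delta,\qquad 2\tr(xw)=n(w)-\delta.
\]
So every element of $\delta\Oc^\times\cup\pi^{-1}\delta\Oc^\times$ is the norm of an admissible element, and $S=K^\times$.

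Suppose that no such $\varepsilon$ exists. We claim that if $w\in\Rc^0$ and $|n(w)|\le|\tr(xw)|$, then $\tr(xw)\in\delta\Oc$. Otherwise
\[
n(w+te)=n(w)+2t\tr(xw)-t^2\delta
\]
has a root $t\in\Oc$ by Hensel's lemma, and we could take $\varepsilon=w+te$. The claim shows that every $w\in\Rc^0$ with $n(w)\Oc=\delta\Oc$ is admissible, which gives one inclusion. It also shows that $n(y-x)\in\delta\Oc$ for all $y\in E$. By \eqref{eq:sum}, one of $n(y-x)$ and $n(y-\bar x)$ then generates $\delta\Oc$, which gives the other inclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:introformula}]
The general formula follows from Theorem \ref{theorem:subgroup} and Propositions \ref{proposition:degenerate} and \ref{proposition:formula}. Now assume coprimality, and recall that $n(N(\Rc_\nu))$ has trivial image in $G_\Rc$. If $L_\nu$ is a field, then part (1) or part (2) of Proposition \ref{proposition:closedforms} applies. If $L_\nu\cong K_\nu\times K_\nu$, then $S_\nu=K_\nu^\times=n(L_\nu^\times)$. If $L_\nu$ is not reduced, then $\Omega_\nu$ is not integrally closed and $\Rc_\nu\cong M_2(\Oc_\nu)$. The image of $S_\nu=K_\nu^\times$ is then generated by a uniformizer.
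\end{proof}

\begin{remark}
Let $K$ be a number field and $L$ a field. The quotient of $G_\Rc$ by the images of the groups $n(L_\nu^\times)$ is $\mathrm{Gal}(L\cap K(\Rc)/K)$. Under the hypotheses of Theorem \ref{theorem:linowitz}, the inclusion $L\subset K(\Rc)$ forces $L/K$ and $\A$ to be unramified at all finite primes \cite[Section 5.2]{linowitz}. The uniformizers in Theorem \ref{theorem:introformula} then map to the Frobenius elements of the primes dividing the discriminant of $\Omega$. This recovers Theorem \ref{theorem:linowitz}.
\end{remark}

\begin{example}\label{example:allr}
Let $F=\mathbb Q_5$, $F'=F(\sqrt2)$, $\Oc=F[t]$ and $\Omega=F'[t]$. Write $M_2(K)=L\oplus Lj$ with $j^2=1$. Put
\[
f=t(t-1)\cdots(t-r),\qquad \Rc=\Omega+f\Omega j.
\]
If $\nu\nmid f$, then $\Rc_\nu\cong M_2(\Oc_\nu)$. If $\nu\mid f$, then $n(\Rc_\nu^\times)=n(\Omega_\nu^\times)$. Since $c=-1$ is a square, Proposition \ref{proposition:closedforms}(2) gives $S_\nu=n(L_\nu^\times)$. As $L_\nu^\times=K_\nu^\times\Omega_\nu^\times$ normalizes $\Rc_\nu$, it follows that $n(N(\Rc_\nu))=K_\nu^{\times2}n(\Omega_\nu^\times)$.

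Because $\Oc$ is a principal ideal domain with unit group $F^\times$, we obtain
\[
G_\Rc\cong\big(F^\times/N_{F'/F}F'^\times\big)^{r+1}\big/F^\times\cong(\mathbb Z/2\mathbb Z)^r.
\]
The ring $\Omega$ is also a principal ideal domain, so every idele of $L$ lies in $L^\times\prod_\nu\Omega_\nu^\times$. By Theorem \ref{theorem:introformula}, $\Sigma$ is trivial. Thus $\Omega$ embeds into exactly one of the $2^r$ isomorphism classes. All its embeddings are optimal, since it is integrally closed.
\end{example}

\begin{example}\label{example:singular}
For this example only, we take a one-dimensional Noetherian domain which is not integrally closed. Let $f=(t-1)(t-2)(t-3)(t-4)$, $\Oc=\mathbb R+f\mathbb R[t]$ and $I=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Put
\begin{gather*}
V=\{h\in\mathbb R[t]:h(1)+h(2)=h(3)+h(4)\},\\
\Rc=\Oc+fVI+f^2M_2(\mathbb R[t]),\qquad \Omega=\Oc[fI].
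\end{gather*}
At the singular prime, the role of $K_\nu$ is played by $\prod_{i=1}^4\mathbb R((t-i))$. The idele groups are those of $\mathbb R[t]$, and Section \ref{section:classgroup} remains valid with the same proofs.

Suppose that $g=(g_1,\dots,g_4)$ conjugates $fI$ into the completion of $\Rc$ at the singular prime. Comparing traces and determinants gives $g_iIg_i^{-1}\equiv\epsilon_iI\pmod{t-i}$, where $\epsilon_i=\pm1$ and $\epsilon_1+\epsilon_2=\epsilon_3+\epsilon_4$. All six such sign vectors occur, with $g_i=\diag(1,\epsilon_i)$. The lower left entry of $g_iIg_i^{-1}$ is a sum of two squares divided by $\det g_i$, so $\det g_i$ is $\epsilon_i$ times a square. If $g$ normalizes the completion of $\Rc$, then multiplication by $(\epsilon_i)$ preserves the hyperplane defining $V$, so all the $\epsilon_i$ are equal.

It follows that $G_\Rc\cong\{\pm1\}^4/\{\pm1\}$. The other primes contribute nothing to $\Sigma$. At a real prime $S_\nu=\Oc_\nu^\times K_\nu^{\times2}$, and a complex prime of $\mathbb R[t]$ is generated by a positive polynomial. Hence $\Omega$ embeds into exactly $3$ of the $8$ isomorphism classes.
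\end{example}

\section{Optimal embeddings}\label{section:optimal}

We return to the local setting and the notation of Section \ref{subsection:quadratic}. Thus $\Omega=\Oc[x]$ and $L$ is a field. Consider the order $\Rc'=\Oc+\p\Rc$, and note that $\Rc/\Rc'$ is a vector space over $k$. For $y\in E$, the embedding $x\mapsto y$ is optimal if and only if $y\notin\Rc'$. Put
\[
E'=E\cap\Rc',\qquad E^*=E\setminus E'.
\]
We assume that $x\in E^*$, so that $S^*/\Nc=\iota(E^*)$ contains $1$. The proof of Proposition \ref{proposition:formula} gives
\[
S^*=\Nc\cdot\{n(w):w\text{ admissible},\ \tau_wx\notin\Rc'\}.
\]
If $E'$ is not empty, then Theorem \ref{theorem:localgroup} applied to $\Rc'$ shows that $\iota(E')$ is a coset of a subgroup $H$ of the group $\iota(E)$.

\begin{theorem}\label{theorem:localoptimal}
One of the following holds.
\begin{enumerate}
\item The set $\iota(E^*)$ is a subgroup of index at most $2$ in $\iota(E)$.
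\item The field $k$ is imperfect of characteristic $2$, the set $E'$ is not empty, $H$ has infinite index in $\iota(E)$, and $\iota(E^*)=\iota(E)\setminus\iota(E')$.
\end{enumerate}
\end{theorem}

If $E'$ is empty, then (1) holds. It also holds if $k$ is finite, for then $|T|\le2$. Indeed, this is local class field theory when $L/K$ is separable. When $L/K$ is inseparable and $k$ is perfect, we have $L=K^{1/2}$ and $\Nc=K^\times$. For the rest of the proof we assume that $k$ is infinite and $E'$ is not empty.

For elements $y_a,y_b\in E$ write $d_{ab}=n(y_a-y_b)$. Let $y_1,y_2,y_3\in E$ with $y_1\neq y_2$. By Lemma \ref{lemma:distance},
\begin{equation}\label{eq:fourth}
y_4:=\tau_{y_1-y_2}(y_3)=y_3+\frac{d_{13}-d_{23}}{d_{12}}\,(y_1-y_2),\qquad\iota(y_4)=\iota(y_1)\iota(y_2)\iota(y_3).
\end{equation}
We say that a triple $y_0,y_1,y_2\in E$ is \textit{obtuse at} $y_0$ if $|d_{12}|>\max(|d_{01}|,|d_{02}|)$. The members of such a triple are distinct.

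\begin{lemma}\label{lemma:obtuse}
Let $y_0,y_1,y_2$ be obtuse at $y_0$, and let $a\in K$ satisfy $|d_{01}|\le|a|\le|d_{12}|$. Then there is a $y\in E$ with
\[
\iota(y)=c\,a\,\iota(y_0),\qquad y\equiv y_0+\frac{d_{01}}{a}(y_1-y_0)\pmod{\p\Rc}.
\]
\end{lemma}

\begin{proof}
Put $w=(y_1-y_0)+t(y_2-y_0)$ and $m=d_{01}+d_{02}-d_{12}$. Then $|m|=|d_{12}|$, and
\[
n(w)=d_{01}+tm+t^2d_{02},\qquad \tr(y_0w)=d_{01}+td_{02}.
\]
By Hensel's lemma there is a $t$ with $|t|\le|a/m|$ and $n(w)=a$. Both $td_{01}/a$ and $td_{02}/a$ lie in $\p$. So $y=\tau_wy_0$ has the required properties, by \eqref{eq:reflection} and Lemma \ref{lemma:distance}.
\end{proof}

\begin{lemma}\label{lemma:stable}
Let $y_1\in E^*$ and $y_2,y_3\in E'$. If this triple is obtuse at neither $y_2$ nor $y_3$, then $\iota(y_1)\iota(y_2)\iota(y_3)\in\iota(E^*)$.
\end{lemma}

\begin{proof}
We may assume that $y_2\ne y_3$. If $|d_{23}|\ge\max(|d_{12}|,|d_{13}|)$, then $\tau_{y_2-y_3}(y_1)$ lies in $y_1+\Oc(y_2-y_3)$ and hence in $E^*$. Otherwise the hypothesis forces $|d_{12}|=|d_{13}|>|d_{23}|$. The coefficient of $y_1-y_2$ in \eqref{eq:fourth} is then a unit, so $y_4\in E^*$. In both cases the new element has the required invariant.
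\end{proof}

\begin{proposition}\label{proposition:obtusecase}
If $E$ contains an obtuse triple, then part (1) of Theorem \ref{theorem:localoptimal} holds.
\end{proposition}

\begin{proof}
The image of $\Oc^\times$ in $T$ has index at most $2$, so it suffices to show that $\iota(E^*)$ is stable under $\Oc^\times$. Let $y_0,y_1,y_2$ be obtuse at $y_0$.

Suppose first that $y_0\in E^*$. The elements $a$ allowed in Lemma \ref{lemma:obtuse} include all those of two consecutive valuations, so they represent every class in $T$. There is at most one $\lambda\in k$ for which $y_0+\lambda(y_1-y_0)$ vanishes in $\Rc/\Rc'$, and it is nonzero. As $k$ is infinite, we can make $d_{01}/a$ avoid this residue by multiplying $a$ by the square of a unit. Hence $\iota(E^*)=T$.

Suppose now that $y_0\in E'$. Taking $|a|=|d_{12}|$ in Lemma \ref{lemma:obtuse} produces elements of $E'$, so $H$ contains the image of $\Oc^\times$. Let $y\in E^*$ and $\eta\in\Oc^\times$, and choose $y',y''\in E'$ with $\iota(y')\iota(y'')=\eta$. By Lemma \ref{lemma:stable} we have $\eta\,\iota(y)\in\iota(E^*)$, unless the triple $y,y',y''$ is obtuse at $y'$ or at $y''$. Say that it is obtuse at $y'$. Lemma \ref{lemma:obtuse}, with $a=\eta\, n(y-y')$, then gives an element of invariant $\eta\,\iota(y)$ which is congruent to $y'+\eta^{-1}(y-y')$. This element lies in $E^*$.
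\end{proof}

For the remaining case we need a lemma on norms. It is the point at which perfect residue fields enter.

\begin{lemma}\label{lemma:norms}
Suppose that $k$ is infinite, and is perfect or of characteristic different from $2$. Let $\Lambda=\Oc[\xi]$ be a quadratic $\Oc$-order. Then the elements $\gamma\in\Lambda^\times$ with $n(\gamma)\in\Nc$ have infinite image in $(\Lambda/\p\Lambda)^\times/k^\times$.
\end{lemma}

\begin{proof}
Put $\alpha=\tr(\xi)$ and $\beta=n(\xi)$. Squares of units have norm in $\Nc$, and
\[
(1+s\xi)^2=(1-\beta s^2)+(2s+\alpha s^2)\xi.
\]
If $2$ or $\alpha$ is a unit, the ratio of the two coefficients is a nonconstant rational function of $s$ modulo $\p$, and we are done.

So let $k$ be perfect of characteristic $2$ and let $\alpha\in\p$. After subtracting a suitable element of $\Oc$ from $\xi$, we may also assume that $\beta\in\p$. We must show that $\phi(t)=1+\alpha t+\beta t^2$ lies in $\Nc$ for elements $t\in\Oc$ in infinitely many residue classes. If $L/K$ is unramified or inseparable, this holds because $1+\p\subset\Nc$.

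Otherwise $L/K$ is separable and totally ramified, with ramification break $b\geq1$. As $k$ is perfect and infinite, the description of the norm map in \cite[Chapter V, Section 3]{serre} gives:
\begin{enumerate}
\item[(i)] $1+\p^{b+1}\subset\Nc$ and $K^\times=\Nc\,(1+\p^b)$;
\item[(ii)] for each $i\geq1$, the group $\Nc\cap(1+\p^i)$ has infinite image in $(1+\p^i)/(1+\p^{i+1})$.
\end{enumerate}
Since $\beta\in\p$, (i) provides a $\lambda\in L$ with $n(\lambda)\equiv\beta\pmod{\p^{b+1}}$. Its norm and trace lie in $\p$. Put $\psi(t)=n(1+t\lambda)$ and $\alpha'=\alpha-\tr(\lambda)\in\p$. Then $\phi(t)\equiv\psi(t)+\alpha't\pmod{\p^{b+1}}$. So $\phi(t)\in\Nc$ if and only if $1+\alpha't/\psi(t)\in\Nc$. By Hensel's lemma the map $t\mapsto t/\psi(t)$ sends $\Oc$ onto $\Oc$, and it is the identity modulo $\p$. The assertion now follows from (ii) if $\alpha'\ne0$, and is clear if $\alpha'=0$.
\end{proof}

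\begin{proof}[Proof of Theorem \ref{theorem:localoptimal}]
By Proposition \ref{proposition:obtusecase} we may assume that $E$ contains no obtuse triple. By Lemma \ref{lemma:stable}, $\iota(E^*)$ is then a union of cosets of $H$. Since $\iota(E)=\iota(E^*)\cup\iota(E')$, the set $\iota(E^*)$ equals $\iota(E)$ or $\iota(E)\setminus\iota(E')$. Part (1) holds in the first case. It also holds in the second if $[\iota(E):H]=2$, for then $\iota(E^*)=H$. So assume that
\[
\iota(E^*)\cap\iota(E')=\emptyset,\qquad[\iota(E):H]>2.
\]
We shall deduce (2).

Fix $y_0\in E'$. We claim that there are $y_1,y_2\in E^*$ with
\begin{equation}\label{eq:isosceles}
|d_{01}|\le|d_{02}|=|d_{12}|.
\end{equation}
Choose $y_1,y_2\in E^*$ with invariants in different cosets of $H$, numbered so that $|d_{01}|\le|d_{02}|$. If \eqref{eq:isosceles} fails, then $|d_{12}|<|d_{02}|=|d_{01}|$, because the triple is not obtuse. By \eqref{eq:fourth}, the element $y_3=\tau_{y_2-y_0}(y_1)$ lies in $E$ and has invariant $\iota(y_0)\iota(y_1)\iota(y_2)\notin\iota(y_0)H$. So $y_3\in E^*$. The reflection interchanges $y_0$ and $y_2$, whence $d_{03}=d_{12}$ and $d_{23}=d_{01}$. Replacing $y_1$ by $y_3$ proves the claim.

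Consider the elements
\[
z=y_1-y_0,\qquad p=z-\frac{d_{01}}{d_{02}}(y_2-y_0)
\]
of $\Rc^0$. From $B(z,y_2-y_0)=d_{01}+d_{02}-d_{12}$ and \eqref{eq:isosceles} we find that
\[
\tr(y_0p)=0,\qquad n(p)=d_{01}d_{12}/d_{02},\qquad |B(z,p)|\le|n(p)|=|n(z)|.
\]
As $p$ is orthogonal to $K[y_0]$, we have $n(p)\in c\,\Nc$. The element $\xi=zp^{-1}$ is not a scalar, since $\tr(y_0z)\neq0$. It has integral trace and unit norm, so $\Lambda=\Oc[\xi]$ is a quadratic order.

For $\gamma=a+b\xi\in\Lambda^\times$ we have $\gamma p=ap+bz$, and
\[
y_\gamma:=\tau_{\gamma p}(y_0)=y_0+\frac{n(\xi)}{n(\gamma)}\,b\,(ap+bz)\in E,\qquad\iota(y_\gamma)=n(\gamma)\,\iota(y_0).
\]
Let $\Lambda_0$ be the group of $\gamma\in\Lambda^\times$ whose norm has class in $H$. For such a $\gamma$ we have $\iota(y_\gamma)\in\iota(E')$. By our assumption $y_\gamma\in E'$, so $b(ap+bz)\in\Rc'$. Since $z\notin\Rc'$, this holds for at most two points $(a:b)\in\mathbb P^1(k)$. Hence the image of $\Lambda_0$ in the infinite group $(\Lambda/\p\Lambda)^\times/k^\times$ has at most two elements.

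By Lemma \ref{lemma:norms}, $k$ is imperfect of characteristic $2$. Moreover $\Lambda^\times/\Lambda_0$ is infinite, and the norm embeds it into $\iota(E)/H$. This proves (2).
\end{proof}

We can now prove the first assertion of Theorem \ref{theorem:introoptimal}.

\begin{corollary}\label{corollary:optimal}
Let $\Oc$ be a Dedekind domain and let $\Omega$ be optimally embedded in $\Rc$. If $G_\Rc$ is finite, or if all residue fields of characteristic $2$ are perfect, then $\Sigma^*$ is a subgroup of $G_\Rc$.
\end{corollary}

\begin{proof}
If $\Omega$ has full rank, then $\Omega=\Rc$ and $\Sigma^*$ is trivial. Otherwise, by Proposition \ref{proposition:localglobal}, it suffices to show that the image of each $S_\nu^*$ in $G_\Rc$ is a group. This follows from Proposition \ref{proposition:degenerate} and Theorem \ref{theorem:localoptimal}, except at primes where part (2) of that theorem holds. If there is such a prime $\nu$, then $G_\Rc$ is finite. The complement of $S_\nu^*$ in $S_\nu$ is a coset of a subgroup of infinite index, so it contains no nonempty fibre of $S_\nu\to G_\Rc$. Thus $S_\nu^*$ and $S_\nu$ have the same image.
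\end{proof}

The following example completes the proof of Theorem \ref{theorem:introoptimal}. It also shows that part (2) of Theorem \ref{theorem:localoptimal} occurs, even with $\A$ split and $L/K$ separable.

\begin{example}\label{example:imperfect}
Let $F=\mathbb F_2(u)$, $\Oc=F[t]$ and $M=M_2(\Oc)$. Put
\[
\omega=\begin{pmatrix}0&u\\1&t^2\end{pmatrix},\qquad\Rc=\Oc+t^2\Oc\omega+t^4M^0,\qquad\Omega=\Oc[t^3\omega].
\]
For $m\in M$ we have $t^6m-t^4\tr(m)\omega\in t^4M^0$. So $\Rc$ contains $t^6M$, and it follows that $\Rc$ is an order.

Let $\nu=(t)$, and suppose that $t^3y\in\Rc_\nu$, where
\[
y=\begin{pmatrix}a&C\\A&a+t^2\end{pmatrix},\qquad a^2+t^2a+AC=u.
\]
Comparing traces shows that $y-\omega\in K_\nu+tM_\nu^0$. Thus $A\equiv1$ and $C\equiv u\pmod t$. The determinant equation then gives $a\equiv0\pmod t$ and $AC\equiv u\pmod{t^2}$. Conversely, these congruences imply that $t^3y\in\Rc_\nu$. Since $\Oc+t\Rc=\Oc+t^3\Oc\omega+t^5M^0$, the embedding $t^3\omega\mapsto t^3y$ is optimal at $\nu$ if and only if $A\not\equiv1\pmod{t^2}$.

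We first show that $\Rc$ admits no optimal embedding of $\Omega$. If $t^3y\in\Rc$, then $y\in M$ by the above. Since $u=\omega^2+t^2\omega$, the one-dimensional ring $\Oc[\omega]$ is a localization of the polynomial ring $\mathbb F_2[t,\omega]$, and so is a principal ideal domain. Hence $\Oc^2$ is free over $\Oc[y]$, and $y=g\omega g^{-1}$ for some $g\in GL_2(\Oc)$. If $(r,s)$ is the bottom row of $g$, then
\[
A=(s^2+t^2rs+ur^2)/\det g,\qquad\det g\in F^\times.
\]
This polynomial has no linear term in $t$. So $A\equiv1\pmod{t^2}$, and the embedding is not optimal.

Now let $\eta\in1+t\Oc_\nu$ with $\eta\not\equiv1\pmod{t^2}$. Let $g_\eta$ be the idele which equals $\diag(1,\eta)$ at $\nu$ and $1$ elsewhere, and put $\Rc_\eta=g_\eta^{-1}\Rc g_\eta$. Then $\Omega$ is optimally embedded in $\Rc_\eta$. At $\nu$ this is the criterion above with $A=\eta$. At every other prime it holds because $\omega$ is not a scalar modulo that prime. Also $\rho(\Rc,\Rc_\eta)$ is the class of $\eta$.

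Take $\eta_1=1+t$, $\eta_2=1+ut$ and $\eta_3=\eta_1\eta_2$, and use $\Rc_{\eta_1}$ as the base point. Then
\[
\rho(\Rc_{\eta_1},\Rc_{\eta_2})\,\rho(\Rc_{\eta_1},\Rc_{\eta_3})=\rho(\Rc_{\eta_1},\Rc).
\]
Both factors on the left lie in $\Sigma^*$. Their product does not, because the spinor genus of $\Rc$ is its isomorphism class. Hence $\Sigma^*$ is not a group.
\end{example}

\begin{thebibliography}{99}

\bibitem{aac} M. Arenas, L. Arenas-Carmona and J. Contreras, \textit{On optimal embeddings and trees}, J. Number Theory \textbf{193} (2018), 91--117.

\bibitem{ac-counter} L. Arenas-Carmona, \textit{Relative spinor class fields: a counterexample}, Arch. Math. \textbf{91} (2008), 486--491.

\bibitem{ac-trees} L. Arenas-Carmona, \textit{Eichler orders, trees and representation fields}, Int. J. Number Theory \textbf{9} (2013), 1725--1741.

\bibitem{beli} C.-N. Beli, \textit{Relative integral spinor norm groups over dyadic local fields}, arXiv:2603.01671.

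\bibitem{brz} J. Brzezinski, \textit{Spinor class groups of orders}, J. Algebra \textbf{84} (1983), 468--481.

\bibitem{chan-xu} W. K. Chan and F. Xu, \textit{On representations of spinor genera}, Compos. Math. \textbf{140} (2004), 287--300.

\bibitem{chevalley} C. Chevalley, \textit{L'arithm\'etique dans les alg\`ebres de matrices}, Hermann, Paris, 1936.

\bibitem{cf} T. Chinburg and E. Friedman, \textit{An embedding theorem for quaternion algebras}, J. London Math. Soc. (2) \textbf{60} (1999), 33--44.

\bibitem{ehh} A. G. Earnest, J. S. Hsia and D. C. Hung, \textit{Primitive representations by spinor genera of ternary quadratic forms}, J. London Math. Soc. (2) \textbf{50} (1994), 222--230.

\bibitem{guo-qin} X. Guo and H. Qin, \textit{An embedding theorem for Eichler orders}, J. Number Theory \textbf{107} (2004), 207--214.

\bibitem{hsx} J. S. Hsia, Y. Y. Shao and F. Xu, \textit{Representations of indefinite quadratic forms}, J. Reine Angew. Math. \textbf{494} (1998), 129--140.

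\bibitem{linowitz} B. Linowitz, \textit{Selectivity in quaternion algebras}, J. Number Theory \textbf{132} (2012), 1425--1437; arXiv:1005.5326.

\bibitem{mac} C. Maclachlan, \textit{Optimal embeddings in quaternion algebras}, J. Number Theory \textbf{128} (2008), 2852--2860.

\bibitem{peng-xue} D. Peng and J. Xue, \textit{Optimal spinor selectivity for quaternion Bass orders}, arXiv:2012.01117.

\bibitem{reiner} I. Reiner, \textit{Maximal Orders}, Academic Press, London, 1975.

\bibitem{sp} R. Schulze-Pillot, \textit{Darstellung durch Spinorgeschlechter tern\"arer quadratischer Formen}, J. Number Theory \textbf{12} (1980), 529--540.

\bibitem{serre} J.-P. Serre, \textit{Local Fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem{voight} J. Voight, \textit{Quaternion Algebras}, Graduate Texts in Mathematics 288, Springer, 2021.

\bibitem{wall} G. E. Wall, \textit{The structure of a unitary factor group}, Publ. Math. IH\'ES \textbf{1} (1959), 7--23.

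\bibitem{xu} F. Xu, \textit{Representations of indefinite ternary quadratic forms over number fields}, Math. Z. \textbf{234} (2000), 115--144.

\bibitem{xue-yu} J. Xue and C.-F. Yu, \textit{Optimal spinor selectivity for quaternion orders}, arXiv:2207.12736.

\end{thebibliography}

\end{document}
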